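# The exact linearization principle for boundary stabilization of one-dimensional hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical sufficient condition for boundary stabilization of a quasilinear hyperbolic system in $W^{2,p}$ is $\rho_p(K)<1$, where $K$ is the reflection matrix. We prove that it is also necessary, for every genuinely nonlinear system and almost every $K$. We allow source terms and find the exact decay rate. In particular, for systems of six or more equations, exponential stability of the linearization does not imply nonlinear $H^2$ stability, even if it holds for every choice of propagation speeds.

## 1. The problem and the results

### 1.1 Setting

Consider
$$
u_t+A(u,x)u_x=B(u,x),\qquad u_{\rm in}=G(u_{\rm out}),\qquad x\in[0,1],\quad u\in\mathbb R^n. \tag{1}
$$
Here $A,B,G$ are smooth, $B(0,x)=0$ and $G(0)=0$. The matrix $A(0,x)=\Lambda(x)=\operatorname{diag}(\lambda_j(x))$ has distinct nonzero diagonal entries for each $x$. The vectors $u_{\rm in}$ and $u_{\rm out}$ list the values of each $u_j$ at the endpoints where its characteristics enter and leave.

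Put $M(x)=\partial_uB(0,x)$. Multiplying each $u_j$ by a positive function of $x$, we may assume that $M$ has zero diagonal. After this normalization, set
$$
K=G'(0),\qquad r_j=\int_0^1\frac{dx}{|\lambda_j(x)|},\qquad
\beta_j=\int_0^1\partial_{u_j}\frac1{|\lambda_j(u,x)|}\Big|_{u=0}dx,
$$
where $\lambda_j(u,x)$ are the eigenvalues of $A(u,x)$. In the original variables, $K=G'(0)\operatorname{diag}\big(\exp\int_0^1M_{jj}/|\lambda_j|\big)$.

The linearization is generated on $L^2$ by $\mathcal L=-\Lambda\partial_x+M$, with $u_{\rm in}=Ku_{\rm out}$. This operator has compact resolvent. Let $s(\mathcal L)$ be the supremum of the real parts of its eigenvalues.

With $\Delta$ ranging over positive diagonal matrices and $\rho$ denoting spectral radius, define
$$
\rho_p(K)=\inf_\Delta\|\Delta K\Delta^{-1}\|_{\ell^p\to\ell^p},\qquad
\rho_0(K)=\max_{\theta\in\mathbb R^n}\rho\big(\operatorname{diag}(e^{i\theta_j})K\big).
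$$
Write $K_s=K\operatorname{diag}(e^{-sr_j})$. If $\rho_p(K)>0$, then $s\mapsto\rho_p(K_s)$ decreases continuously and strictly from $\infty$ to $0$ on $\mathbb R$. Define $\sigma_p$ by
$$
\rho_p(K_{\sigma_p})=1.
$$
If $\rho_p(K)=0$, put $\sigma_p=-\infty$. Thus $\sigma_p<0$ exactly when $\rho_p(K)<1$.

Let $X=W^{m,p}(0,1)$, where either $m\ge2$ and $1\le p\le\infty$, or $(m,p)=(1,\infty)$. Initial data are smooth and compatible with the boundary condition, so $p=\infty$ gives the $C^m$ norm. The system is *exponentially stable in $X$* if, for some $C$ and some $\omega<0$, all data small in $X$ give global solutions with $\|u(t)\|_X\le Ce^{\omega t}\|u(0)\|_X$. Define
$$
\gamma(T)=\limsup_{\|u(0)\|_X\to0}\frac{\|u(T)\|_X}{\|u(0)\|_X},\qquad
\omega_X=\inf_{T>0}\frac{\log\gamma(T)}T.
$$
The function $\gamma$ is submultiplicative. By iteration and Lemma 3(i) below, exponential stability is equivalent to $\omega_X<0$, and $-\omega_X$ is then the supremum of the decay rates.

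### 1.2 Previous results

For systems $u_t+A(u)u_x=0$, the following is known.

- The linearization is exponentially stable, robustly with respect to the speeds, if and only if $\rho_0(K)<1$ (Silkowski; see [9]).
- The condition $\rho_\infty(K)<1$ is sufficient in $C^1$ (Qin, Zhao and Li; see [11]).
- The condition $\rho_2(K)<1$ is sufficient in $H^2$ (Coron, Bastin and d'Andréa-Novel [3]). The same paper shows that $\rho_0=\rho_2$ for $n\le5$, while $\rho_0<\rho_2$ can occur for $n\ge6$.
- The condition $\rho_p(K)<1$ is sufficient in $W^{2,p}$ (Coron and Nguyen [5]). They also construct particular systems with $\rho_2(K)<1$ and $\rho_\infty(K)$ arbitrarily close to $1$ that are not exponentially stable in $C^m$.

Whether these conditions can be improved, and whether $\rho_0(K)<1$ suffices, is asked in [4, §1.2]. The negative answer recorded there concerns $C^m$. To my knowledge, the question has remained open in the Sobolev spaces with $p<\infty$ wherever $\rho_0<\rho_p$. This includes the principal case, $H^2$ with $n\ge6$.

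With source terms, Lyapunov methods give sufficient conditions involving differential inequalities [2, Chapter 6], [10]. For discontinuous travelling waves, spectral information has been combined with high-frequency damping estimates [7, 14]. Rodrigues and Zumbrun [14] meet the same gap between $\rho_0$ and $\rho_2$.

### 1.3 New results

We use two hypotheses.

**(GN)** Every $\beta_j$ is nonzero. This holds if every field is genuinely nonlinear along the equilibrium.

**(NR)** One of the following holds.

1. The nonzero entries of $K$ are algebraically independent over $\mathbb Q(\beta_1,\dots,\beta_n)$.
2. $K=\kappa K^0$, where $K^0$ is invertible and $\kappa$ is transcendental over the field generated by the $\beta_j$ and the entries of $K^0$.

The first alternative holds for almost every matrix with any prescribed pattern of zeros. The second holds for all but countably many multiples of any invertible matrix.

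**Theorem 1.**

(a) Every system (1) satisfies $\omega_X\le\max\{s(\mathcal L),\sigma_p\}$.

(b) Under (GN) and (NR),
$$
\boxed{\ \omega_X=\max\{s(\mathcal L),\sigma_p\}.\ }
$$
In particular, (1) is exponentially stable in $X$ if and only if its linearization is exponentially stable in $L^2$ and $\rho_p(K)<1$.

(c) Assume (GN), (NR), $\rho_p(K)>1$ and $m-1/p>1$. For every $\eta>0$ there is a smooth solution with $\|u(0)\|_X<\eta$ and $\|u(T)\|_X>1/\eta$ for some $T$.

**Corollary 2.** Let $u_t+A(u)u_x=0$ be any system as above that is genuinely nonlinear at $0$.

(a) For almost every $K$ and every $G$ with $G'(0)=K$, the system is exponentially stable in $X$ if and only if $\rho_p(K)<1$.

(b) If $n\ge6$, there is a nonempty open set of matrices with $\rho_0(K)<1$, almost all of which make the system Lyapunov unstable in $H^m$ for every $m\ge2$.

The main new content is the lower bound in Theorem 1(b), together with Theorem 1(c). Neither (GN) nor (NR) can simply be omitted (Section 7).

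### 1.4 Method

The starting point is Altın and Barton's linearization theorem for repetitive processes [1]. They use two facts. On a finite horizon, the spectral radius of the pass operator depends only on its instantaneous feedthrough, and not on its Volterra part. Also, nonlinear stability is decided by comparison with a linear model over a fixed, large number of passes.

Here the feedthrough is $K$, composed with the transit maps of the characteristics. Those maps depend on the solution. We show that arbitrarily small solutions can arrange them so that reflected waves interfere as strongly as $\rho_p(K)$ permits.

Using a small solution and transcendental gains to separate characteristics is an idea of Coron and Nguyen [5]. To reach $\rho_p$ for general $p$, one must also keep many characteristics together. We do this through solvable quotients of the free group.

## 2. Finite-horizon estimates

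We use classical well-posedness ([12, Chapter 4]; see also [2, 5]). For each $T$, smooth compatible data that are small enough in $C^1$ generate a unique smooth solution on $[0,T]$, and $\|u\|_{C^1}\le C_T\|u(0)\|_{C^1}$.

Let $u$ be a solution on a compact time interval, with $\|u\|_{C^1}\le\varepsilon$. Extend it to be constant in $t$ before and after that interval. Let $\varphi_j(t)$ be the exit time of the $j$-characteristic entering at time $t$. The equation $dt/dx=1/\lambda_j(u,x)$ gives
$$
\|\varphi_j-\mathrm{id}-r_j\|_\infty+\operatorname{Lip}(\varphi_j-\mathrm{id})\le C\varepsilon. \tag{2}
$$

Put $\Lambda^u=\operatorname{diag}\lambda_j(u,x)$. Let $S^u(t)$ be the solution operator of the pure transport problem
$$
w_t+\Lambda^uw_x=0,\qquad w_{\rm in}=Kw_{\rm out}.
$$
If $y_j(t)$ is the value carried by the $j$-characteristic entering at time $t$, then after the initial time
$$
y_i(t)=\sum_jK_{ij}\,y_j(\varphi_j^{-1}(t)). \tag{3}
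$$

Write $|||w|||_p$ for $\sup_{t\le T}\|w(t)\|_{L^p}$ plus the $L^p(0,T)$ norms of the two boundary traces. If $w_t+\Lambda^uw_x=f$ and $w_{\rm in}=Kw_{\rm out}+g$, then
$$
|||w|||_p\le C_T\Big(\|w(0)\|_{L^p}+\int_0^T\|f(t)\|_{L^p}dt+\|g\|_{L^p}\Big). \tag{4}
$$
Indeed, integration along characteristics involves boundedly many reflections and uniformly bi-Lipschitz changes of variable. By Gronwall's inequality, (4) also holds with $Mw$ added to the right side of the equation.

For $w=S^u(\cdot)w(0)$ and $k\ne j$, we also have
$$
\int_{\text{a }j\text{-characteristic}}|w_k|\,dx\le C_T\|w(0)\|_{L^1}. \tag{5}
$$
This holds because the speeds are distinct: along a $j$-characteristic, the entry time of the crossing $k$-characteristic is a bi-Lipschitz parameter.

Finally, as in the damping estimates of [7, 14], put $Q_{jj}=0$ and $Q_{jk}=\lambda_kM_{jk}/(\lambda_j-\lambda_k)$ for $j\ne k$. Then
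$$
M+Q-\Lambda Q\Lambda^{-1}=0. \tag{6}
$$

**Lemma 3.** Let $u,\tilde u$ be solutions on $[0,T]$ with $C^1$ norms at most $\varepsilon$, where $\varepsilon$ is sufficiently small.

(i) For $0\le q\le m$ and $t\le T$,
$$
\|u(t)\|_{W^{q,p}}\le C_T\|u(0)\|_{W^{q,p}},\qquad \|u(t)-e^{t\mathcal L}u(0)\|_{L^2}\le C_T\varepsilon^2.
$$

(ii) With $D=\Lambda^m\partial_x^m$,
$$
\|Du(T)-S^u(T)Du(0)\|_{L^p}\le C_T\big(\varepsilon\|u(0)\|_X+\|u(0)\|_{W^{m-1,p}}\big).
$$

(iii) If $\delta=\tilde u-u$ and $\delta(0)\in C_c^\infty(0,1)$, then
$$
\|\delta\|_\infty\le C_T\|\delta(0)\|_\infty,\qquad
\|\delta-S^{\tilde u}(\cdot)\delta(0)\|_\infty\le C_T\big(\|\delta(0)\|_{L^1}+\varepsilon\|\delta(0)\|_\infty\big).
$$

*Proof.* Let $L(u,x)$ be a smooth matrix of left eigenvectors of $A$, with $L(0,x)=I$. Along a solution, $L-I$ and its first derivatives are $O(\varepsilon)$.

(i) Put $v_q=\partial_t^qu$. Differentiating (1) gives
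$$
\partial_tv_q+A\partial_xv_q=Mv_q+f_q,\qquad (v_q)_{\rm in}=K(v_q)_{\rm out}+g_q.
$$
By the Gagliardo–Nirenberg inequalities, a product of at least two derivatives of $u$, each of order between $1$ and $q$ and of total order at most $q+1$, has $L^p$ norm at most $C\varepsilon\|u\|_{W^{q,p}}$. Using this in the interior and on the traces, we get
$$
\|f_q(t)\|_{L^p}\le C\varepsilon\|u(t)\|_{W^{q,p}},\qquad
\|g_q\|_{L^p}\le C_T\varepsilon\sum_{i\le q}|||v_i|||_p,
$$
and, for $q\ge1$,
$$
\|v_q-(-\Lambda)^q\partial_x^qu\|_{L^p}\le C\big(\varepsilon\|u\|_{W^{q,p}}+\|u\|_{W^{q-1,p}}\big). \tag{7}
$$
Hence $\|u(t)\|_{W^{q,p}}$ is comparable to $\sum_{i\le q}\|v_i(t)\|_{L^p}$. Apply (4) to each $Lv_i$ and absorb the $O(\varepsilon)$ terms:
$$
\sum_{i\le q}|||v_i|||_p\le C_T\|u(0)\|_{W^{q,p}}. \tag{8}
$$
This proves the first estimate. The second follows from (4), since $u$ solves the linearized problem with interior and boundary errors $O(\varepsilon^2)$.

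(ii) Set $w=Lv_m+Qv_{m-1}$. Call a term admissible if its norm is bounded by the right side of (ii). By (8), $\partial_xv_{m-1}=-\Lambda^{-1}v_m$ up to admissible terms. Therefore
$$
w_t+\Lambda^uw_x=(M+Q-\Lambda Q\Lambda^{-1})v_m+\text{admissible terms},
$$
and the first term vanishes by (6). Again by (8), $w_{\rm in}-Kw_{\rm out}$ and $w-v_m$ are admissible. Apply (4) to $w-S^u(\cdot)w(0)$, and then use (7).

(iii) The function $w=L(\tilde u,x)\delta$ satisfies
$$
w_t+\Lambda^{\tilde u}w_x=Mw+O(\varepsilon|\delta|),\qquad w_{\rm in}=Kw_{\rm out}+O(\varepsilon\|\delta\|_\infty).
$$
So (4) gives the first bound. Let $w^0=S^{\tilde u}(\cdot)\delta(0)$, and let $w^1$ solve the transport problem with zero data and source $Mw^0$. Since $M$ has zero diagonal, (5) gives $\|w^1\|_\infty\le C_T\|\delta(0)\|_{L^1}$. Now apply (4), in the version with $M$, to $w-w^0-w^1$. Its source is $Mw^1+O(\varepsilon|\delta|)$. ∎

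## 3. The upper bound and the spectral lower bound

**Transport.** Fix $\omega>\sigma_p$, and choose $\Delta$ with $\|\Delta K_\omega\Delta^{-1}\|_p<1$. In (3), put $y_j=0$ before $\varphi_j^{-1}(0)$, and let $z(t)=e^{-\omega t}\Delta y(t)$. For small $\varepsilon$, (2) gives
$$
\|z\|_{L^p(0,T)}\le\theta\|z\|_{L^p(-\infty,T)},
$$
with $\theta<1$ independent of $T$. Hence
$$
\|S^u(T)\|_{L^p\to L^p}\le C_\omega e^{\omega T}. \tag{9}
$$

**The linearization.** Suppose $(s-\mathcal L)v=f$, where $\operatorname{Re}s\ge\omega>\sigma_p$ and $|s|$ is large. By (6), $w=(I+Q/s)v$ satisfies
$$
\|sw+\Lambda w'\|_{L^2}\le C\big(\|f\|_{L^2}+|s|^{-1}\|v\|_{L^2}\big),\qquad
w_{\rm in}=(K+O(|s|^{-1}))w_{\rm out}.
$$
The matrices $I-K_s$ have uniformly bounded inverses in this half-plane, because a real matrix has the same norm on real and complex $\ell^p$. Integrating the diagonal equation gives $\|v\|_{L^2}\le C\|f\|_{L^2}$.

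If also $\omega>s(\mathcal L)$, the resolvent is therefore bounded on $\operatorname{Re}s\ge\omega$. The Gearhart–Prüss theorem [13] states that, for a semigroup on a Hilbert space, this implies
$$
\|e^{t\mathcal L}\|_{L^2\to L^2}\le C_\omega e^{\omega t}. \tag{10}
$$
In particular, when $\sigma_p<0$, the linearization is exponentially stable exactly when $s(\mathcal L)<0$.

**Proof of Theorem 1(a).** Let $\omega>\max\{s(\mathcal L),\sigma_p\}$. Use (9) with a slightly smaller exponent, Lemma 3(i)–(ii), and the inequality $\|v\|_{W^{m-1,p}}\le\eta\|v\|_X+C_\eta\|v\|_{L^2}$. For a large fixed $T$ and all sufficiently small data, these give
$$
\|u(T)\|_X\le e^{\omega T}\|u(0)\|_X+C'\|u(0)\|_{L^2}.
$$
For each fixed $k$, (10) and Lemma 3(i) give
$$
\|u(kT)\|_{L^2}\le\big(Ce^{\omega kT}+o(1)\big)\|u(0)\|_X\qquad\text{as }\|u(0)\|_X\to0.
$$
Iterating over $N$ passes yields $\gamma(NT)\le C(1+N)e^{\omega NT}$, with $C$ independent of $N$. So $\omega_X\le\omega$. ∎

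**The bound $\omega_X\ge s(\mathcal L)$.** For $v\in C_c^\infty(0,1)$, apply Lemma 3(i) to the data $\varepsilon v$ and let $\varepsilon\to0$. This gives $\|e^{T\mathcal L}v\|_{L^2}\le C\gamma(T)\|v\|_X$. If $s$ is an eigenvalue, choose $v$ not orthogonal to a corresponding adjoint eigenfunction. Then $\gamma(T)\ge ce^{T\operatorname{Re}s}$ for all $T$. Submultiplicativity gives $\omega_X\ge\operatorname{Re}s$.

It remains to prove $\omega_X\ge\sigma_p$ and Theorem 1(c).

## 4. Amplification on graphs with solvable actions

Assume $\sigma=\sigma_p>-\infty$. The value of $\rho_p$ on a block triangular matrix is the maximum of its values on the diagonal blocks, since scaling makes the other blocks arbitrarily small. Choose a nonzero irreducible diagonal block $E$ of $K_\sigma$ with $\rho_p(E)=1$, and let $J$ be its index set. In Sections 4–6, indices range over $J$ unless stated otherwise.

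A path in the graph of $K$ that leaves $J$ never returns. Thus, for data supported in the $J$-components, those components obey (3) with the sum restricted to $J$.

Let $F$ be the free group on generators $e_j$, $j\in J$. If $F$ acts on a set and $y$ is an $\mathbb R^J$-valued function on that set, define
$$
(\Pi y)_i(\xi)=\sum_jE_{ij}\,y_j(e_j^{-1}\xi).
$$

**Lemma 4.** Let $p<\infty$ and $\eta>0$. There are a finite set $Z$, on which $F$ acts through a finite $2$-group, and a nonzero $v:Z\to\mathbb R^J$ with $\|v-\Pi v\|_p\le\eta\|v\|_p$.

*Proof. Step 1: balanced vectors.* This step is the usual duality for diagonal scaling; compare [6, 15].

By irreducibility, the infimum defining $\rho_p(E)$ is attained at some $\Delta$. Put $q(w)=(|(Ew)_i|^p-|w_i|^p)_i$. Then $\sum_i\Delta_{ii}^pq_i(w)\le0$ for every $w$.

Suppose that $0$ is outside the convex hull of $\{q(w):|w|=1\}$. Then some $\theta$ satisfies $\theta\cdot q<0$ on the unit sphere. For small $t>0$, the positive weights $\Delta_{ii}^p+t\theta_i$ give $E$ a norm less than $1$, a contradiction. Hence there are finitely many nonzero vectors $w^l$ with
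$$
\sum_l|(Ew^l)_i|^p=\sum_l|w^l_i|^p\qquad\text{for each }i. \tag{11}
$$

*Step 2: arbitrary permutations.* Let $\mu_R$ be the sum over $l$ of the images of the measure $|s|^{-p-1}\mathbf 1_{1\le|s|\le R}\,ds$ under $s\mapsto sw^l$. Its $p$-th moment is a positive multiple of $\log R$.

Consider the images of $\mu_R$ under $w\mapsto w_i$ and $w\mapsto(Ew)_i$. They have equal mass. By (11), they have the same density $|t|^{-p-1}\sum_l|w_i^l|^p$ on $C\le|t|\le R/C$, with $C$ independent of $R$. Outside this region their $p$-th moments are $O(1)$. They can therefore be coupled with $p$-th power transport cost $O(1)$.

Take $R$ large, normalize $\mu_R$, and approximate it in the $p$-Wasserstein distance by the uniform measure on a finite list $(w(z))_{z\in Z}$. Two real lists of equal length are optimally coupled by a permutation. We obtain permutations $\pi_i$ of $Z$ with
$$
\sum_{z,i}|w_i(\pi_iz)-(Ew(z))_i|^p\le(\eta/2)^p\sum_{z,i}|w_i(z)|^p.
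$$
Let $e_i$ act as $\pi_i$, and put $v_i(z)=w_i(\pi_iz)$. Then $\Pi v=Ew$, so $\|v-\Pi v\|_p\le(\eta/2)\|v\|_p$.

*Step 3: passing to a $2$-group.* We may assume $|Z|\ge2$. Choose independent, uniformly random transpositions $\tau_1,\dots,\tau_\nu$ of $Z$. For $x\in\{0,1\}^\nu$, put
$$
\Phi_k(x)=\tau_1^{x_1}\cdots\tau_k^{x_k},\qquad\Phi=\Phi_\nu.
$$
For a transposition $\tau$, define $\hat\tau x$ by flipping $x_k$ at the first $k$ for which
$$
\Phi_{k-1}(x)^{-1}\,\tau\,\Phi_{k-1}(x)=\tau_k.
$$
If there is no such $k$, put $\hat\tau x=x$.

Whether bit $k$ is flipped depends only on the earlier bits. The maps with this property form a group of permutations of order $2^{2^\nu-1}$. Whenever a bit is flipped,
$$
\Phi(\hat\tau x)=\tau\Phi(x).
$$
For fixed $x$ and $\tau$, the probability that no bit is flipped is $\big(1-\binom{|Z|}2^{-1}\big)^\nu$. So, for large $\nu$, some choice of the $\tau_k$ makes the last identity hold for all $\tau$, outside an arbitrarily small proportion of the points $x$.

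Factor each $\pi_j$ into transpositions, and let $\hat\pi_j$ be the corresponding product of the maps $\hat\tau$. These maps are bijections, so a union bound gives
$$
\Phi(\hat\pi_j^{-1}x)=\pi_j^{-1}\Phi(x)\qquad\text{for all }j,
$$
again outside an arbitrarily small proportion of the points $x$.

Let $e_j$ act on $\{0,1\}^\nu\times Z$ as $\hat\pi_j\times\mathrm{id}$, and put $v'(x,z)=v(\Phi(x)z)$. Then $\|v'\|_p^p=2^\nu\|v\|_p^p$. At nonexceptional $x$,
$$
(v'-\Pi v')(x,z)=(v-\Pi v)(\Phi(x)z).
$$
Each exceptional $x$ contributes at most $C\|v\|_p^p$ to $\|v'-\Pi v'\|_p^p$. Thus $v'$ has the required property for large $\nu$. ∎

Let $H:F\to\mathbb R$ be the homomorphism with $H(e_j)=r_j$. Put
$$
N_0=\ker H,\qquad N_{d+1}=[N_d,N_d].
$$
Each $F/N_d$ is solvable. Any homomorphism from $F$ to a solvable group is trivial on $N_d$ for large $d$.

For a subgroup $P\subset N_0$, regard $F/P$ as a graph with an edge $(\xi,j)$ from $\xi$ to $e_j\xi$. A *level* is a real number outside the countable set $H(F)$. The edge $(\xi,j)$ *crosses* the level $t$ if $H(\xi)<t<H(\xi)+r_j$. Values on the edges crossing $t$ determine the values on all later edges through
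$$
y_i(\xi)=\sum_jK_{ij}\,y_j(e_j^{-1}\xi),\qquad H(\xi)>t. \tag{12}
$$
Let $U_P(t',t)$ be the resulting operator from level $t$ to level $t'$.

**Proposition 5.** Let $1\le p\le\infty$. There is $c_0>0$ such that, for every $T>0$, some $d$ has the following property. For each $k$ there are a finite set $W\subset F$ and $R>0$ such that every subgroup $P$ with
$$
N_k\subset P\subset N_0,\qquad P\cap W\subset N_d \tag{13}
$$
admits levels $t,\,t+T\in(-R,R)$ with
$$
\|U_P(t+T,t)\|_{\ell^p\to\ell^p}\ge c_0e^{\sigma T}.
$$

*Proof.* First let $p<\infty$. Take $Z,v$ from Lemma 4, with $\eta$ small depending on $T$. Choose $d$ so that $N_d$ acts trivially on $Z$.

The solvable group $F/N_k$ is amenable. By Følner's criterion it carries a finitely supported probability measure $\mu_0$ with $\sum_j\|e_j\mu_0-\mu_0\|_1\le\eta^p$. Choose representatives in $F$ for its support. Let $V$ consist of their left multiples by words of length at most two, and put $W=V^{-1}V$.

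Given $P$, let $\mu$ be the image of $\mu_0$ in $F/P$. For $z\in Z$, define
$$
y^z(gP)=\mu(gP)^{1/p}\,v(gz)\quad(g\in V),
$$
and put $y^z=0$ elsewhere. This is well defined: if $g,h\in V$ and $gP=hP$, then $g^{-1}h\in P\cap W\subset N_d$.

Sum over $z$, and use $|a^{1/p}-b^{1/p}|^p\le|a-b|$. This gives
$$
\sum_z\|y^z\|_p^p=\|v\|_p^p,
$$
$$
\sum_z\|y^z-\Pi y^z\|_p^p\le C\Big(\|v-\Pi v\|_p^p+\sum_j\|e_j\mu-\mu\|_1\|v\|_p^p\Big)\le C\eta^p\|v\|_p^p.
$$
Hence some nonzero $y=y^z$ has a defect $f=y-\Pi y$ with $\|f\|_p^p\le C\eta^p\|y\|_p^p$.

Put
$$
Y(t)=\sum_{(\xi,j)\text{ crosses }t}|y_j(\xi)|^p,\qquad
\mathcal E(t)=\sum_{t<H(\xi)<t+T}|f(\xi)|_p^p.
$$
Let $y'$ solve $y'=\Pi y'$ above the level $t$, with the same data as $y$ at that level. At the level $t+T$, the $p$-th power norm of $y-y'$ is at most $C_T\mathcal E(t)$. The constant is independent of the graph, since degrees and relevant path lengths are bounded.

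We have $\int Y\ge r_{\min}\|y\|_p^p$ and $\int\mathcal E=T\|f\|_p^p$. If $\eta$ is small enough, integration therefore shows that
$$
Y(t)+2^{p+1}C_T\mathcal E(t)<2Y(t+T)
$$
on a set of positive measure. Choose $t$ in this set so that $t$ and $t+T$ are levels. Since $Y(t+T)>0$, both lie in a bounded interval determined by $V$ and $T$.

At the level $t+T$, the norm of $y'$ is at least $\frac12Y(t+T)^{1/p}>\frac14Y(t)^{1/p}$. The function $e^{\sigma H}y'$ solves (12). Thus
$$
\|U_P(t+T,t)\|_{\ell^p\to\ell^p}\ge\tfrac14e^{-|\sigma|r_{\max}}e^{\sigma T}. \tag{14}
$$

For $p=\infty$, apply (14) to the same block of $K$ with a large finite exponent $q$. The block's exponent $\sigma_q$ tends to $\sigma$, because $n^{-1/q}\le\rho_q/\rho_\infty\le n^{1/q}$. Moreover, the operator norms satisfy $\|U\|_q\le\|U\|_1^{1/q}\|U\|_\infty^{1-1/q}$ and $\|U\|_1\le C_T$. Taking $q$ large in terms of $T$ gives (14) for $p=\infty$, with $\frac18$ in place of $\frac14$. ∎

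## 5. Separating characteristics

From now on assume (GN) and (NR).

**Lemma 6.** Fix $d$ and a level $t$. Let $\mathsf n$ be a nonzero, finitely supported, integer-valued function on the edges $(\xi,j)$ of $F/N_d$ with $H(\xi)>t$. Then
$$
y\longmapsto\sum_{\xi,j}\mathsf n_j(\xi)\,\beta_j\,y_j(\xi)
$$
is not identically zero on the solutions of (12).

*Proof.* Express the functional in terms of the data at level $t$. Its coefficients are polynomials in the entries of $K$ over $\mathbb Q(\beta)$. Suppose they all vanish.

Under (NR1), they vanish identically as polynomials in the nonzero entries. Choose an edge $(\xi,j)$ with $\mathsf n_j(\xi)\ne0$, and a simple cycle through $j$ in the graph of $E$. Specialize the entries on this cycle to an indeterminate $\kappa$, and all other entries to zero.

There is now a unique backward path from $(\xi,j)$ to an edge crossing $t$. Unit data on that edge propagate along a single chain of edges, with values $1,\kappa,\kappa^2,\dots$. The resulting polynomial has $\mathsf n_j(\xi)\beta_j\ne0$ as a coefficient, a contradiction.

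Under (NR2), define
$$
(\Gamma\mu)_j(\xi)=\sum_iK^0_{ij}\,\mu_i(e_j\xi).
$$
This operator is injective, because the $J$-block of $K^0$ is invertible. Put $\mu^0_j=\beta_j\mathsf n_j$ and $\mu^{q+1}=\Gamma(\mathbf 1_{H>t}\,\mu^q)$.

The coefficient of a crossing edge $(\xi,j)$ is the finite sum $\sum_q\kappa^q\mu^q_j(\xi)$. By transcendence, every $\mu^q$ vanishes on every crossing edge. Inductively, $\mu^q=\Gamma^q\mu^0$ is nonzero and supported in $\{H>t\}$ for all $q$. This is impossible, since $\Gamma$ lowers the maximal height of the support by at least $r_{\min}$. ∎

A *small family* is a sequence of smooth solutions $u=u^a$, indexed by $a\to0$ and defined on a fixed compact time interval, with $\sup_t\|u^a(t)\|_{C^m}=O(a)$.

Its transit maps define actions $g\mapsto\varphi_g$ of $F$ on $\mathbb R$. Put $t_g=\varphi_g(0)$. For fixed $g,h$, (2) gives
$$
\operatorname{Lip}(\varphi_g-\mathrm{id})=O(a),\qquad t_g=H(g)+O(a),\qquad |t_g-t_h|=(1+O(a))\,|t_{h^{-1}g}|. \tag{15}
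$$

**Proposition 7.** For each $d$ there is an integer $k_d\ge1$ with the following property. For every finite $W\subset F$ and every $R>0$, some small family on an interval containing $[-R,R]$ satisfies
$$
|t_g|\ge a^{k_d}\qquad\text{for all }g\in W\setminus N_d\text{ and all small }a.
$$

Section 6 depends on the fact that $k_d$ is independent of $W$.

*Proof.* For $d=0$, take $u=0$ and $k_0=1$. Assume the statement for $d$, and write $k=k_d$.

*Step 1: choosing a discrete solution.* Enlarge $R$ so that $-R$ is a level and $|H(h)|<R$ for every suffix $h$ of a word in $W$. Suffixes include the empty word and the full word.

Let $W'=W\cap(N_d\setminus N_{d+1})$. For $g\in W'$, the successive suffixes of $g$ trace a closed loop in $F/N_d$. The first homology group of this graph is $N_d/N_{d+1}$. So the signed edge count $\mathsf n^g$ of the loop is nonzero.

A real vector space is not a finite union of proper subspaces. By Lemma 6, there is therefore a solution $y$ of (12), starting from the level $-R$, such that
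$$
\Theta_g:=\sum_{\xi,j}\mathsf n^g_j(\xi)\beta_jy_j(\xi)\ne0\qquad\text{for every }g\in W'.
$$

*Step 2: perturbing the solution.* Let $V$ be the smallest set that contains all the suffixes and contains every $e_j^{-1}h$ whenever $h\in V$ and $H(h)>-R$. It is finite. Apply the induction hypothesis to $V^{-1}V$ and $R$, obtaining a small family $u$.

Suppose $h\in V$ and $(h,j)$ crosses $-R$. Let $x_{h,j}$ be the position at time $-R$ of the $j$-characteristic entering at time $t_h$. These points stay in a compact subset of $(0,1)$. By (15),
$$
|x_{h,j}-x_{h',j}|\ge ca^k\qquad\text{whenever }hN_d\ne h'N_d.
$$
Mollifying a step function, choose $\chi\in C_c^\infty(0,1)$ such that $\chi_j=y_j(hN_d)$ within distance $a^{k+1}$ of each $x_{h,j}$, the components outside $J$ vanish, and
$$
\|\chi\|_\infty=O(1),\qquad\|\chi\|_{L^1}=O(a^{k+1}),\qquad\|\chi\|_{C^m}=O(a^{-m(k+1)}).
$$

Put $b=a^{m(k+1)+1}$. For $\theta\in\{0,1,\dots,|W|\}$, let $\tilde u$ be the solution on $[-R,R]$ with
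$$
\tilde u(-R)=u(-R)+\theta b\chi.
$$
By Lemma 3(i) with $p=\infty$, this is a small family. By Lemma 3(iii),
$$
\tilde u-u=O(b),\qquad\tilde u-u=w+O(ab), \tag{16}
$$
where $w$ is the pure transport of $\theta b\chi$ along $\tilde u$.

*Step 3: computing the change of transit times.* Within $[-R,R]$, corresponding broken characteristics of $u$ and $\tilde u$ differ by $O(b)=o(a^{k+1})$. So the backward characteristics indexed by $V$ still reach the intervals on which $\chi$ has its prescribed values. Comparing (3) with (12), we find that $w_j=\theta b\,y_j(hN_d)$ on the $\tilde u$-characteristic associated with each edge $(h,j)$ of the paths of words in $W$.

Let $t(x)$ and $\tilde t(x)$ be the two characteristics associated with such an edge. By (16),
$$
\frac d{dx}(\tilde t-t)=\nabla_u\frac1{\lambda_j}(0,x)\cdot w(\tilde t(x),x)+O(ab).
$$
Integrate from the entry point to the exit point. The $j$-component contributes $\theta b\,\beta_jy_j(hN_d)$. By (5), all the other components contribute $O(b\|\chi\|_{L^1})=O(ab)$. Summing with signs along the path of $g$ gives
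$$
\tilde t_g=t_g+\theta b\,\Theta_g+O(ab),\qquad g\in W'.
$$

For small $a$, each $g\in W'$ has at most one value of $\theta$ for which $|\tilde t_g|<b|\Theta_g|/4$. Choose $\theta$, depending on $a$, to avoid all these values. For $g\in W\setminus N_d$, we still have $|\tilde t_g|\ge a^k-O(b)$. The statement for $d+1$ follows with $k_{d+1}=m(k+1)+2$. ∎

## 6. Proof of Theorem 1(b) and (c)

Fix $T$. Take $d$ from Proposition 5, and then $k=k_d$ from Proposition 7. For this $k$, take $W$ and $R$ from Proposition 5. Finally, take the small family $u$ that Proposition 7 provides for $W$ and $R$.

### The graph formed by the characteristics

By a diagonal argument, pass to a subsequence along which $|t_g|/a^k$ converges in $[0,\infty]$ for every $g\in F$. Set
$$
P=\{g\in F:\ t_g=o(a^k)\}.
$$
By (15), $P$ is a subgroup of $N_0$. By Proposition 7, $P\cap W\subset N_d$.

To show $N_k\subset P$, we use a commutator estimate familiar from groups of near-identity diffeomorphisms; compare [8]. For each $q$, the elements satisfying $\|\varphi_g-\mathrm{id}\|_\infty=O(a^q)$ form a subgroup. For $q=1$, it contains $N_0$. If $g,h$ belong to this subgroup, then
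$$
\begin{aligned}
\|\varphi_g\varphi_h-\varphi_h\varphi_g\|_\infty
&\le\operatorname{Lip}(\varphi_g-\mathrm{id})\|\varphi_h-\mathrm{id}\|_\infty+\operatorname{Lip}(\varphi_h-\mathrm{id})\|\varphi_g-\mathrm{id}\|_\infty\\
&=O(a^{q+1}).
\end{aligned}
$$
By induction, every $g\in N_k$ satisfies $\|\varphi_g-\mathrm{id}\|_\infty=O(a^{k+1})$. Thus $P$ satisfies (13).

Proposition 5 now supplies levels $t,t+T$ and finitely supported data $y$ at the level $t$ with
$$
\|y\|_p=1,\qquad\|Uy\|_p\ge\tfrac12c_0e^{\sigma T},\qquad U=U_P(t+T,t).
$$

For each $\xi\in F/P$, fix a representative $g$ and put $t_\xi=t_g$. Only finitely many vertices are involved in propagating $y$ to the level $t+T$. For these vertices, (15) and the definition of $P$ give
$$
\varphi_j(t_\xi)-t_{e_j\xi}=o(a^k),\qquad |t_\xi-t_{\xi'}|\ge ca^k\quad(\xi\ne\xi').
$$
Choose $\ell=o(a^k)$ so that all the finitely many errors in the first relation are $o(\ell)$. Then, uniformly for bounded $s$,
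$$
\varphi_j(t_\xi+\ell s)=t_{e_j\xi}+\ell(s+o(1)). \tag{17}
$$

### A wave that follows the graph

Fix a nonzero $\psi\in C_c^\infty(\mathbb R)$. For an edge $(\xi,j)$ crossing $t$, let $x_{\xi,j}$ be the position at time $t$ of the $j$-characteristic entering at time $t_\xi$. Put $\alpha=a^{1/2}$ and
$$
\zeta_j(x)=\alpha\,\ell^{m-1/p}\sum_\xi y_j(\xi)\,\psi\Big(\frac{x_{\xi,j}-x}{\ell\,\lambda_j(x_{\xi,j})}\Big),
$$
with zero components outside $J$. For small $a$, the bumps in each component have disjoint supports inside $(0,1)$. Hence $c\alpha\le\|\zeta\|_X\le C\alpha$, with constants independent of $T$. Also,
$$
\|\zeta\|_{W^{m-1,p}}=o(\alpha),\qquad\|\zeta\|_{C^1}=o(1),\qquad\|\zeta\|_\infty=o(\ell),\qquad\|u(t)\|_X=o(\alpha). \tag{18}
$$

Let $\tilde u$ be the solution on $[t,t+T]$ with $\tilde u(t)=u(t)+\zeta$. Its $C^1$ norm tends to zero. By Lemma 3(ii) and (18),
$$
D\tilde u(t+T)=S^{\tilde u}(T)D\zeta+o(\alpha)\qquad\text{in }L^p. \tag{19}
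$$
By Lemma 3(iii), $\|\tilde u-u\|_\infty=o(\ell)$. The broken characteristics of $\tilde u$ therefore differ from those of $u$ by $o(\ell)$.

Near $x_{\xi,j}$, use the variable $s=(x_{\xi,j}-x)/(\ell\lambda_j(x_{\xi,j}))$. The $u$-characteristic through this point has entry time $t_\xi+\ell(s+o(1))$, and
$$
(D\zeta)_j=(-1)^m\alpha\ell^{-1/p}\big(y_j(\xi)\psi^{(m)}(s)+o(1)\big).
$$
By (17), every reflection preserves $s$ up to $o(1)$. Contributions arriving at the same edge of $F/P$ thus add, with the same limiting profile. Contributions arriving at different edges of one family have disjoint supports. Since $t$ and $t+T$ are levels, no bump touches an endpoint at these times.

Consequently, the $J$-components of $S^{\tilde u}(T)D\zeta$ are supported in finitely many intervals of length $O(\ell)$. In the corresponding rescaled variables they equal
$$
(-1)^m\alpha\ell^{-1/p}\big((Uy)_j(\xi)\psi^{(m)}(s)+o(1)\big).
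$$
Together with (19), this gives, for all small $a$,
$$
\|\tilde u(t)\|_X\le C\alpha,\qquad\|\tilde u(t+T)\|_X\ge c\,\alpha\,e^{\sigma T}, \tag{20}
$$
where $c,C>0$ are independent of $T$.

The system is autonomous and $\alpha\to0$, so $\gamma(T)\ge(c/C)e^{\sigma T}$ for every $T$. Submultiplicativity gives $\omega_X\ge\sigma$. With Section 3, this proves (b).

If $m-1/p>1$, then (18) also holds for any fixed $\alpha>0$, and hence so does (20). When $\rho_p(K)>1$ we have $\sigma>0$. Choose first $\alpha$ small, then $T$ large, and finally $a$ small. This proves (c). ∎

## 7. The counterexample and the role of the hypotheses

**Proof of Corollary 2.** When $M=0$, the eigenvalues of $\mathcal L$ satisfy $\det(I-K_s)=0$. Thus $s(\mathcal L)\le\sigma_p$, and (a) follows from Theorem 1(b).

For (b), matrices with $\rho_0<\rho_2$ exist by [3]. We give one that can be checked directly. Index six coordinates by $(i,\pm)$, with $i\in\mathbb Z/3$. Define isometries $U_*,V_*:\mathbb R^3\to\mathbb R^6$ by
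$$
(U_*x)_{i,\pm}=\frac{x_{i+1}\pm x_{i+2}}2,\qquad(V_*x)_{i,\pm}=\frac{x_i}{\sqrt2},
$$
and put $K_*=U_*V_*^{\mathsf T}$.

We have $\|K_*\|_2=1$ and $K_*V_*=U_*$. All rows of $U_*$ and $V_*$ have the same length, so $\Delta U_*$ and $\Delta V_*$ have equal Frobenius norms for every $\Delta$. Hence $\rho_2(K_*)=1$.

If $\rho_0(K_*)=1$, there is a nonzero $x\in\mathbb C^3$ such that $U_*x$ and $V_*x$ have the same componentwise moduli. That is,
$$
|x_{i+1}\pm x_{i+2}|^2=2|x_i|^2\qquad\text{for all }i\text{ and both signs}.
$$
These equations make $x_1,x_2,x_3$ pairwise orthogonal vectors of equal nonzero length in $\mathbb C\cong\mathbb R^2$, which is impossible. So $\rho_0(K_*)<1$.

For $\kappa$ slightly larger than $1$, we get $\rho_0(\kappa K_*)<1<\rho_2(\kappa K_*)$. The function $\rho_0$ is continuous. Each $\rho_p$ is continuous near an irreducible matrix, because the relevant scalings stay in a compact set modulo scalars. Both inequalities therefore hold on a neighbourhood of $\kappa K_*$.

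For $n>6$, add zero rows and columns, and use that $\rho_2$ of a matrix is at least $\rho_2$ of any principal submatrix. Theorem 1(c) now gives (b). ∎

For example, take six Burgers equations $\partial_tu_j+(j+u_j)\partial_xu_j=0$, $1\le j\le6$, with
$$
u(t,0)=\kappa(K_*+\epsilon I)\,u(t,1).
$$
Let $\kappa>1$ be transcendental and close to $1$, and then let $\epsilon>0$ be rational and sufficiently small. The linearized system is exponentially stable for all choices of positive speeds. The nonlinear system is Lyapunov unstable in every $H^m$, $m\ge2$.

**The hypotheses cannot be omitted.** Linear systems with $\rho_0(K)<1<\rho_2(K)$ show that (GN) is needed.

For (NR), take four scalar laws with speeds $(1+u_j)/r_j$, where $r=(4,1,2,3)$, and impose
$$
u_{2,\rm in}=u_{4,\rm in}=u_{1,\rm out},\qquad u_{3,\rm in}=u_{2,\rm out},\qquad u_{1,\rm in}=\kappa(u_{3,\rm out}-u_{4,\rm out}).
$$
Each value takes the same time to cross lines $2$ and $3$ as to cross line $4$. The two outputs eventually cancel exactly, so small solutions vanish in finite time for every $\kappa$. Yet $\rho_p(K)\ge|\kappa|^{1/2}$.

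Such exceptions are never robust. If $\rho_p(K)\ge1$, multiply $K$ by a number slightly larger than $1$ and perturb its nonzero entries. This produces arbitrarily close matrices that satisfy (NR1) and have $\rho_p>1$. Therefore, under (GN) and for every $K$, exponential stability in $X$ that survives small errors in the boundary gains requires $\rho_p(K)<1$.

## References

1. B. Altın and K. Barton, *Exponential stability of nonlinear differential repetitive processes with applications to iterative learning control*, arXiv:1701.05665 (2017).
2. G. Bastin and J.-M. Coron, *Stability and Boundary Stabilization of 1-D Hyperbolic Systems*, Birkhäuser, 2016.
3. J.-M. Coron, G. Bastin and B. d'Andréa-Novel, *Dissipative boundary conditions for one-dimensional nonlinear hyperbolic systems*, SIAM J. Control Optim. 47 (2008), 1460–1498.
4. J.-M. Coron, S. Ervedoza, S. S. Ghoshal, O. Glass and V. Perrollaz, *Dissipative boundary conditions for 2×2 hyperbolic systems of conservation laws for entropy solutions in BV*, arXiv:1512.05151.
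5. J.-M. Coron and H.-M. Nguyen, *Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems*, SIAM J. Math. Anal. 47 (2015); arXiv:1403.1747.
6. J. Doyle, *Analysis of feedback systems with structured uncertainties*, IEE Proc. D 129 (1982).
7. G. Faye and L. M. Rodrigues, *Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws*, arXiv:2207.12686.
8. É. Ghys, *Sur les groupes engendrés par des difféomorphismes proches de l'identité*, Bol. Soc. Brasil. Mat. 24 (1993).
9. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations*, Springer, 1993.
10. A. Hayat, *Exponential stability of general 1-D quasilinear systems with source terms for the $C^1$ norm under boundary conditions*, arXiv:1801.02353.
11. T.-T. Li, *Global Classical Solutions for Quasilinear Hyperbolic Systems*, Masson/Wiley, 1994.
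12. T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University Mathematics Series V, 1985.
13. J. Prüss, *On the spectrum of $C_0$-semigroups*, Trans. Amer. Math. Soc. 284 (1984).
14. L. M. Rodrigues and K. Zumbrun, *Linear damping estimates for periodic roll wave solutions of the inviscid Saint-Venant equations and related systems of hyperbolic balance laws*, arXiv:2504.12804.
15. J. S. Shamma, *Robust stability with time-varying structured uncertainty*, IEEE Trans. Automat. Control 39 (1994).
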